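\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Scattering in Networks of Thin Fibers: Sharp Error Bounds for the Graph Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molchanov and Vainberg approximated the scattering solutions in a network of thin fibers by solutions on the limiting graph, for frequencies outside a thin set and with an unspecified exponential accuracy. We find the optimal accuracy, and its optimal dependence on the size of the excluded set, for an arbitrary network. The estimates hold on any bounded range of frequencies, across the thresholds. For the scattering matrices we also prove a sharp $L^1$ estimate in which nothing is excluded. An example shows that the excluded set cannot be removed from the pointwise estimates. A sufficient condition for its removal is given.
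\end{abstract}

\section{Setting of the problem and main results}

This paper deals with the problem
\begin{equation}
-\varepsilon^2\Delta u=\lambda u\ \text{ in }\Omega_\varepsilon,\qquad u=0\ \text{ on }\partial\Omega_\varepsilon, \label{h}
\end{equation}
in the networks studied by Molchanov and Vainberg \cite{MV1}. The smooth domain $\Omega_\varepsilon$ consists of $N$ straight channels, with cross-sections $\varepsilon\omega_j$ and lengths $l_j$, and of junctions which are $\varepsilon$-contractions of fixed bounded domains $J_v$. The channels with $j\le m$ are infinite, and $1\le m<N$. The channels and junctions define the edges and vertices of a graph $\Gamma$. If all the channels leaving $J_v$ are prolonged to infinity, one gets the \emph{spider domain} $\Omega_v$.

The embedding of $\Omega_\varepsilon$ in a Euclidean space plays no role, so the lengths may be varied freely. We put $L_j=l_j/\varepsilon$. We count a piece of length $\varepsilon$ of each adjacent channel as a part of the junction and call it a \emph{collar}. This is only a convention: moving the cuts by $\varepsilon$ does not change the solutions on the graph, and affects only the constants below.

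Let $\lambda_{j,n}$, $n\ge0$, be the Dirichlet eigenvalues of $\omega_j$ (the \emph{thresholds}), let $\varphi_{j,n}$ be real orthonormal eigenfunctions, and let $\lambda_0=\min_{j\le m}\lambda_{j,0}$. The mode $(j,n)$ propagates if $\lambda>\lambda_{j,n}$, and then $k_{j,n}=\sqrt{\lambda-\lambda_{j,n}}$. Let $M$ be the number of propagating modes in the infinite channels, and let $f\in\mathbb C^M$, $|f|=1$. In the coordinates $(t,y)$ of an infinite channel, the scattering solution $\Psi$ is equal, up to a decaying term, to
\begin{equation}
\sum_n k_{j,n}^{-1/2}\big[f_{j,n}e^{-ik_{j,n}t/\varepsilon}+(Sf)_{j,n}e^{ik_{j,n}t/\varepsilon}\big]\varphi_{j,n}(y/\varepsilon). \label{inf}
\end{equation}
This defines the scattering matrix $S$. It is the matrix $D^{1/2}TD^{-1/2}$ of \cite{MV1}, where $D=\operatorname{diag}(k_{j,n})$.

We shall use the following facts from \cite[Theorems 3 and 4]{MV1}, both for $\Omega_\varepsilon$ and for the spider domains. The matrix $S$ is unitary and symmetric. The eigenvalues form a discrete set. Away from the thresholds, the truncated resolvent continues meromorphically across the real axis, and its real poles are the eigenvalues. At all other points the scattering solutions exist, are unique and are analytic in $\lambda$.

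The problem on $\Gamma$ is as follows. On the $j$-th edge, the vector function $\varsigma$ has one component for each propagating mode, and $\varepsilon^2\varsigma_{j,n}''+k_{j,n}^2\varsigma_{j,n}=0$. We write $\varsigma\cdot\varphi=\sum_n\varsigma_{j,n}(t)\varphi_{j,n}(y/\varepsilon)$. On the infinite edges $\varsigma\cdot\varphi$ has the form (\ref{inf}), with a matrix $S_\Gamma$ in place of $S$. At each vertex,
\begin{equation}
\varepsilon(\Id+T_v)D_v^{-1}\varsigma'+i(\Id-T_v)\varsigma=0, \label{gc}
\end{equation}
where $T_v$ and $D_v$ are the matrices $T$ and $D$ for $\Omega_v$. Condition (\ref{gc}) says that $T_v$ maps the amplitudes of the waves entering $v$ to the amplitudes of the waves leaving $v$.

Let $U_v$ be the combination of the scattering solutions in $\varepsilon\Omega_v$ whose incident waves are the waves of $\varsigma$ entering $v$. By (\ref{gc}), $U_v=\varsigma\cdot\varphi+R_e$ at each channel end $e$ adjacent to $v$, where $R_e$ is a decaying boundary layer. We define the approximation $\Phi$ to be $U_v$ on each junction, and $\varsigma\cdot\varphi+\sum_eR_e$ on each channel, the sum being taken over its one or two ends.

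The main result of \cite{MV1} (Theorem 6 there) concerns a closed interval $l$ without thresholds. It states that, for some $\gamma>0$,
\begin{equation}
|\Psi-\varsigma\cdot\varphi|\le Ce^{-\gamma d(t)/\varepsilon} \label{mv}
\end{equation}
on bounded parts of the channels, where $d(t)$ is the distance to the nearest end of the channel. Here $\lambda\in l$ must lie outside a \emph{thin} set. Such a set is covered by a bounded number of intervals of arbitrarily small fixed length together with $O(1/\varepsilon)$ exponentially short intervals. In particular, its measure tends to zero.

Let $\kappa_j=\min\{\sqrt{\lambda_{j,n}-\lambda}:\lambda_{j,n}>\lambda\}$ be the slowest rate of decay in the $j$-th channel. Put
\[
\delta=\max_{j>m}\,(\kappa_j+L_j^{-1})e^{-\kappa_jL_j},\qquad
\theta=1+\max_{j>m,\ n\ge0}\big(|\lambda-\lambda_{j,n}|^{1/2}+L_j^{-1}\big)^{-1}.
\]
For fixed lengths, $\delta=O(\varepsilon)$ on bounded sets of $\lambda$. On a closed interval without thresholds, $\theta$ is bounded and $\delta$ is comparable to $\exp(-\varepsilon^{-1}\min_{j>m}l_j\kappa_j)$.

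\begin{theorem}\label{t1}
Let $\Lambda>\lambda_0$, $0<\sigma\le1$, and $L_j\ge6$ for all $j$. There is a set $E\subset[\lambda_0,\Lambda]$, consisting of at most $C\sum_{j>m}L_j$ intervals of total length at most $\sigma$, with the following property. For $\lambda\in[\lambda_0,\Lambda]\setminus E$, the scattering problems in $\Omega_\varepsilon$ and on $\Gamma$ are uniquely solvable, and
\begin{equation}
\|S-S_\Gamma\|\le C\,\frac{\delta}{\sigma},\qquad
\sup_{\Omega_\varepsilon}|\Psi-\Phi|\le C\,\frac{\theta\delta}{\sigma^{3/2}}. \label{main}
\end{equation}
Moreover, on the $j$-th channel,
\begin{equation}
|\Phi-\varsigma\cdot\varphi|\le C\sigma^{-1/2}e^{-\kappa_jd(t)/\varepsilon}. \label{layer}
\end{equation}
The constant $C$ depends only on $\Lambda$ and the spider domains. It does not depend on $\varepsilon$, $\sigma$ or the lengths.
\end{theorem}

If $\sigma=e^{-\beta/\varepsilon}$ with a small $\beta>0$, then $E$ is thin, and we recover (\ref{mv}) at any fixed distance from the vertices. For the scattering matrices there is also an estimate without an exceptional set. We denote the trace norm by $\|\cdot\|_1$.

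\begin{theorem}\label{t2}
Let $\Lambda>\lambda_0$ and $L_j\ge6$ for all $j$. Then
\begin{equation}
\int_{\lambda_0}^{\Lambda}\frac{\|S-S_\Gamma\|_1}{\delta}\,d\lambda\le C,\qquad
\int_{\lambda_0}^{\Lambda}\|S-S_\Gamma\|_1\,d\lambda\le C\varepsilon^2\sum_{j>m}l_j^{-2}. \label{mean}
\end{equation}
Here $C$ depends only on $\Lambda$ and the cross-sections $\omega_j$, $j>m$. In particular, it does not depend on the shapes of the junctions.
\end{theorem}

It is natural to ask whether $E$ can be dropped from Theorem \ref{t1}. The next theorem shows that it cannot, and that the bounds are optimal.

\begin{theorem}\label{t3}
There exist a planar network, with one infinite and two finite channels of the same width, and a closed interval $l$ on which each channel has one propagating mode, with the following properties. The interval $l$ contains no thresholds and no eigenvalues of the spider domains, and the statements below hold.

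(1) Let $l_3/l_2>1$ be irrational and $0<q\le1$. There are $\varepsilon_n\to0$ and intervals $I_n\subset l$ such that, for $\varepsilon=\varepsilon_n$ and $\lambda\in I_n$,
\[
|I_n|\ge c\,\varepsilon\delta^{q},\qquad |S-S_\Gamma|\ge c\,\delta^{1-q},\qquad \sup|\Psi-\Phi|\ge c\,\delta^{1-3q/2}.
\]

(2) Let $l_2=1$ and $l_3=1+\varepsilon\eta$, where $\eta>0$ and $C\max_l\delta\le\eta^2\le c$. For all small $\varepsilon$, the interval $l$ contains at least $c/\varepsilon$ intervals of length $c\varepsilon\eta^2$, at distances at least $c\varepsilon$ from each other, on which
\[
|S-S_\Gamma|\ge c\,\delta\eta^{-2},\qquad \sup|\Psi-\Phi|\ge c\,\delta\eta^{-3}.
\]

(3) Let $l_3/l_2>1$ be irrational and $K>0$. The set of $\lambda\in l$ for which $\sup|\Psi-\varsigma\cdot\varphi|>K$ on a finite channel has measure at least $c(K)>0$ for all small $\varepsilon$.
\end{theorem}

\textbf{Remarks.} 1) Take $q=1$ in (1). Then $S-S_\Gamma$ does not tend to zero uniformly on $l$, and $\Psi-\Phi$ is not even bounded. By varying $q$ and taking $\sigma=|I_n|/2$, one sees that the power of $\delta$ in (\ref{main}) cannot be raised and the powers of $1/\sigma$ cannot be lowered. This is true for a fixed network, even if a factor $\varepsilon^{-K}$ is allowed.

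2) Statement (2), with $\sigma$ a small multiple of $\eta^2$, shows that both bounds (\ref{main}) are attained up to a constant. It also shows that the first bound in (\ref{mean}) is attained. With $\sigma$ a large multiple of $\eta^2$, it shows that $E$ may need $c/\varepsilon$ intervals. We do not claim that the factor $\theta$, or the second bound in (\ref{mean}), is optimal.

3) By statement (3), the inequality (\ref{mv}) with a fixed constant $C$ can fail near the junctions on a set which is not thin. Thus (\ref{mv}) should be read at a fixed distance from the vertices, and some growing factor is necessary in (\ref{layer}).

\medskip
Our last result describes a situation in which no frequencies need to be excluded. Let $l\subset(\lambda_0,\infty)$ be a closed interval without thresholds or eigenvalues of the spider domains. Let $\mathcal T(\lambda)$ be the block of $\bigoplus_vT_v$ which corresponds to the finite channels. Let $W(\vartheta)$ be the matrix which interchanges the two ends of each mode $(j,n)$ propagating in a finite channel and multiplies by $e^{i\vartheta_{j,n}}$. Put
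\[
Q(\lambda,\vartheta)=\det\big(\Id-W(\vartheta)\mathcal T(\lambda)\big).
\]
The phases which occur in the problem on $\Gamma$ are $\vartheta_{j,n}=k_{j,n}L_j$.

\begin{theorem}\label{t4}
Suppose that, for $\lambda\in l$, there are $s$ finite channels with one propagating mode and the other finite channels have none. Let the zero set $Z\subset l\times\mathbb T^s$ of $Q$ have codimension $r\ge2$. Then there is $K$ such that, for almost every choice of the lengths,
\[
\|S-S_\Gamma\|+\sup_{\Omega_\varepsilon}|\Psi-\Phi|\le\varepsilon^{-K}\delta\qquad\text{for all }\lambda\in l,
\]
provided that $1/\varepsilon$ lies outside a set of finite Lebesgue measure. If $r\ge3$, this holds for all small $\varepsilon$.
\end{theorem}

The network of Theorem \ref{t3} has $r=2$. Hence the exceptional values of $\varepsilon$ cannot be avoided when $r=2$. We do not study here which shapes of the junctions give $r\ge2$.

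The closest earlier results are those of Molchanov and Vainberg. They treated a neighborhood of the first threshold in \cite{MV2}. In \cite[Theorem 14]{MV3}, for equal cross-sections and below the second threshold, they took the exceptional set to be an $e^{-\nu/\varepsilon}$-neighborhood of a finite set. Neither $\nu$ nor the exponent of the error is specified there. Grieser \cite{Gr} obtained exponentially accurate asymptotics of eigenvalues and eigenfunctions for compact networks. Scattering by long branches at a fixed frequency, and the trapped modes which appear at special lengths, were studied in \cite{CNP,CP}. The effect of neglecting evanescent modes was examined in a solvable model in \cite{ET}. Narrow resonances near trapped modes of graphs, on which our example relies, are discussed in \cite{GSS,CT}. Resolvent bounds outside a small set of frequencies were proved for obstacle scattering, by other methods, in \cite{LSW}.

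Several of our tools are classical. Dirichlet-to-Neumann maps were applied to networks in \cite{MPP}. The weak $L^1$ bound for Herglotz functions goes back to Boole and Kolmogorov, and its use for Green functions is familiar from \cite{AM}. Theorem \ref{t2} is modeled on the integral bound for $S-\Id$ in trace class scattering theory, see \cite{Y}.

In Section 2 both problems are reduced to equations on the junctions, and the solution operators are estimated. Theorems \ref{t1} and \ref{t2} are proved in Section 3, and Theorems \ref{t4} and \ref{t3} in Section 4.

\section{Analytic properties of the reduced resolvents}

From now on the network is dilated by $1/\varepsilon$. The junctions are then fixed, the collars have length one, and the channels have lengths $L_j$. We may assume that $\Lambda$ is a threshold of a finite channel. We fix an open interval $I\subset(\lambda_0,\Lambda)$ between two consecutive thresholds. A mode of a finite channel is called \emph{retained} if it propagates for $\lambda\in I$, and \emph{discarded} otherwise.

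Let $J$ and $X$ be the disjoint unions of the junctions and of the spider domains. Let $\HH$ be the space of restrictions to $J$ of the functions from $H^1_0(X)$, with the norm $\|\cdot\|$ of $H^1(J)$. Bounded forms on $\HH$ are identified with operators. For $u\in\HH$, let $u_{j,n}$ be the coefficient of $\varphi_{j,n}$ in the trace of $u$ on the ends of the $j$-th channel. It is a number if $j\le m$, and a vector in $\mathbb C^2$ if $j>m$. The one-dimensional trace inequality on the collars gives
\begin{equation}
\sum_{j,n}(1+\lambda_{j,n})^{1/2}|u_{j,n}|^2\le C\|u\|^2. \label{tr}
\end{equation}

For $\im z>0$ put $\zeta=\zeta_{j,n}=\sqrt{\lambda_{j,n}-z}$, $\re\zeta>0$. Let $N_{j,n}=\zeta$ for $j\le m$, and let
\[
N_{j,n}=\frac{\zeta}{\sinh\zeta L_j}\begin{pmatrix}\cosh\zeta L_j&-1\\-1&\cosh\zeta L_j\end{pmatrix},\qquad j>m.
\]
These are the Dirichlet-to-Neumann maps for the equation $w''=\zeta^2w$. The matrix above has the eigenvalues $\zeta\tanh(\zeta L_j/2)$ and $\zeta\coth(\zeta L_j/2)$. By (\ref{tr}), the form
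\[
A(z)[u,v]=\int_J(\nabla u\cdot\nabla\bar v-zu\bar v)\,dx+\sum_{j,n}(N_{j,n}u_{j,n},v_{j,n})
\]
is bounded. Let $A^\Gamma(z)$ be the form obtained by replacing $N_{j,n}$ with $\zeta_{j,n}\Id$ for all the discarded modes. Thus each such mode lives on two half-lines instead of one interval.

Both forms continue analytically to $I$, apart from poles at the points $\lambda_{j,n}+(\pi\nu/L_j)^2$, $\nu=1,2,\dots$. There are at most $C\sum_{j>m}L_j$ such poles. For $\lambda\in I$ define $B:\HH\to\mathbb C^M$ by $(Bu)_{j,n}=k_{j,n}^{1/2}u_{j,n}$, where $(j,n)$ runs over the propagating modes of the infinite channels. For these modes $\zeta=-ik_{j,n}$.

We also need problems without radiation. For $\alpha=0,1,\dots,M$, let $A_\alpha(z)$ be obtained from $A(z)$ by replacing $\zeta_{j,n}$ with $-\alpha\sqrt{z-\lambda_{j,n}}$ (the principal branch) for these $M$ modes. On $I$ the operators $A_\alpha$ are self-adjoint, and
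\begin{equation}
A_\alpha=A_0-\alpha B^*B,\qquad A=A_0-iB^*B. \label{al}
\end{equation}
The operators $A^\Gamma_\alpha$ are defined in the same way. We denote the inverses by $G$, $G^\Gamma$, $G_\alpha$, $G_\alpha^\Gamma$.

\begin{lemma}\label{l5}
(1) All these inverses exist and are analytic for $\im z>0$. They have non-negative imaginary parts, and their norms at $z=i$ do not exceed $C$.

(2) Suppose that $\lambda\in I$ is neither a pole of $A$ nor an eigenvalue of a spider domain. The maps $\Psi\mapsto u=\Psi|_J$ and $\varsigma\mapsto u^\Gamma=\Phi|_J$ identify the solutions of the two scattering problems with the solutions of
\[
Au=-2iB^*f,\qquad A^\Gamma u^\Gamma=-2iB^*f.
\]
Moreover, $Sf=Bu-f$ and $S_\Gamma f=Bu^\Gamma-f$.
\end{lemma}

\textbf{Proof.} (1) Each channel term of $A[u,u]$ or $A^\Gamma[u,u]$ equals
\[
\int\big(|w_{j,n}'|^2+(\lambda_{j,n}-z)|w_{j,n}|^2\big)dt,
\]
where $w_{j,n}$ is the $L^2$ solution of $w''=\zeta^2w$ with the boundary values $u_{j,n}$. Hence
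\begin{equation}
-\im A[u,u]=\im z\,\Big(\|u\|^2_{L^2(J)}+\sum\|w_{j,n}\|_{L^2}^2\Big), \label{im}
\end{equation}
and $\re A[u,u]-C(z)\im A[u,u]\ge\|u\|^2$. The same is true for $A^\Gamma$. The $M$ new terms in $A_\alpha[u,u]$ have non-positive imaginary parts. The sum of their moduli is at most $\frac12\|u\|^2+C(z)\|u\|^2_{L^2(J)}$. So the last inequality remains true with $\frac12\|u\|^2$ on the right and a larger $C(z)$. The constants do not depend on the lengths, and (1) follows from the Lax--Milgram lemma.

(2) Extend $u$ into the channels by separation of variables. In the propagating modes of the infinite channels use (\ref{inf}), with $Bu-f$ in place of $Sf$. By Green's formula, the equation $Au=-2iB^*f$ means that $u$ solves the Helmholtz equation in $J$ and that its normal derivative is continuous across the cuts. This proves the statement about $\Psi$.

Now let $u^\Gamma$ solve the second equation. Define $\varsigma$ as above, using the propagating modes only. Extend $u^\Gamma$ to $X$ as follows: the propagating modes are given by $\varsigma$, prolonged to the half-lines, and the other modes by decaying exponentials. The normal derivative is again continuous, so we get a bounded solution in each $\Omega_v$. Since $\lambda$ is not an eigenvalue, this solution is a combination of the scattering solutions. Therefore $\varsigma$ satisfies (\ref{gc}), and the extension is $U_v$. The argument can be reversed. This proves the lemma.

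\medskip
Let $V=A-A^\Gamma$. For a discarded mode and $\lambda\in I$, put $\kappa_{j,n}=\sqrt{\lambda_{j,n}-\lambda}$ and $v_{j,n}=\|N_{j,n}-\kappa_{j,n}\Id\|$. Then
\begin{equation}
v_{j,n}=\frac{2\kappa_{j,n}}{e^{\kappa_{j,n}L_j}-1}\le2(\kappa_{j,n}+L_j^{-1})e^{-\kappa_{j,n}L_j}\le2\delta, \label{v}
\end{equation}
since $x/(1-e^{-x})\le1+x$ and $(1+x)e^{-x}$ decreases for $x>0$. Thus $\|V\|\le C\delta$. At the points of $I$ where $G$ and $G^\Gamma$ exist, we have
\begin{equation}
u-u^\Gamma=-G^\Gamma Vu,\qquad S-S_\Gamma=2iBG^\Gamma VGB^*. \label{dif}
\end{equation}
It also follows from (\ref{al}) that
\begin{equation}
\im G=GB^*BG^*=G^*B^*BG,\qquad \|GB^*\|^2=\|BG\|^2\le\|G\|, \label{opt}
\end{equation}
and the same relations hold for $G^\Gamma$.

The next lemma bounds the solution operator of the open problem by those of finitely many self-adjoint problems, with no loss.

\begin{lemma}\label{l6}
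Let $\lambda\in I$, and let $A_0,\dots,A_M$ be invertible at $\lambda$. Then $A$ is invertible, and $\|G\|\le C_M\max_{\alpha}\|G_\alpha\|$. The same is true for $A^\Gamma$.
\end{lemma}

\textbf{Proof.} The $M\times M$ matrix $H=BG_0B^*$ is Hermitian. Let $h_1,\dots,h_M$ be its eigenvalues, and let $\Pi(\alpha)=\prod_\nu(1-\alpha h_\nu)$. For complex $\alpha$, the operator $A_0-\alpha B^*B$ is invertible if and only if $\Pi(\alpha)\ne0$, and then
\[
(A_0-\alpha B^*B)^{-1}=G_0+\alpha G_0B^*(\Id-\alpha H)^{-1}BG_0.
\]
Hence $\Pi(\alpha)(A_0-\alpha B^*B)^{-1}$ is a polynomial in $\alpha$ of degree at most $M$. By Lagrange interpolation at $0,\dots,M$,
\[
|\Pi(i)|\,\|G\|\le C_M\max_{\alpha}|\Pi(\alpha)|\,\|G_\alpha\|.
\]
For real $\alpha$ and $h$ we have $|1-\alpha h|\le(1+\alpha^2)^{1/2}|1-ih|$. So $\Pi(i)\neq0$ and $|\Pi(\alpha)|\le(1+\alpha^2)^{M/2}|\Pi(i)|$. This proves the lemma.

\begin{proposition}\label{p7}
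For $0<\sigma\le1$, the operators $G$ and $G^\Gamma$ exist and satisfy $\|G\|+\|G^\Gamma\|\le C/\sigma$ on $I$, outside at most $C\sum_{j>m}L_j$ intervals of total length at most $\sigma$.
\end{proposition}

\textbf{Proof.} By Lemma \ref{l6}, it is enough to prove this for each of the operators $G_\alpha$, $G_\alpha^\Gamma$. The argument is the same for all of them.

\textit{Step 1. Reduction to a finite matrix.} The embedding $\HH\subset L^2(J)$ is compact. So there is a closed subspace $\HH'$ of finite codimension, independent of the lengths, whose elements satisfy
\[
(\Lambda+1)\|v\|^2_{L^2(J)}\le\tfrac12\|v\|^2,\qquad v_{j,n}=0\ \text{ whenever }\lambda_{j,n}\le\Lambda+1.
\]
For $\lambda_{j,n}>\Lambda+1$, the channel terms are non-negative and have norms at most $C(1+\lambda_{j,n})^{1/2}$. Hence, for $\lambda\in I$, $v\in\HH'$ and $u\in\HH$,
\[
A_\alpha[v,v]\ge\tfrac12\|v\|^2,\qquad |A_\alpha[u,v]|\le C\|u\|\,\|v\|.
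\]
In particular, $A_\alpha$ is Fredholm of index zero away from its poles.

Let $P$ be the orthogonal projection onto the complement of $\HH'$. If $A_\alpha u=F$, testing with $v=u-Pu$ gives $\|u\|\le C(\|F\|+\|Pu\|)$. Thus
\[
\|G_\alpha\|\le C(1+\|PG_\alpha\|),\qquad\|G_\alpha P\|\le C(1+\|PG_\alpha P\|).
\]
Since $G_\alpha$ is self-adjoint, we get
\begin{equation}
\|G_\alpha\|\le C(1+\|PG_\alpha P\|). \label{fin}
\end{equation}

\textit{Step 2. The number of singular points.} Each channel term of $A_\alpha[u,u]$ is real on $I$ and has a non-positive imaginary part in the upper half plane. So it does not increase between the poles. Therefore $A_\alpha(\lambda)[u,u]$, $u\ne0$, is strictly decreasing between the poles.

Consider the maximal dimension of a subspace on which $A_\alpha(\lambda)$ is negative definite. It does not decrease between the poles, and it grows by at least one when $\lambda$ passes a point where $A_\alpha$ has a kernel. By Step 1 it never exceeds the rank of $P$. Hence $G_\alpha$ is analytic on $I$ outside a set of at most $C\sum_{j>m}L_j$ points.

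\textit{Step 3. The level sets.} Let $g(z)=(G_\alpha(z)F,F)$, $\|F\|=1$, and let $t>0$. By Lemma \ref{l5}, $\im g\ge0$ in the upper half plane. So the function
\[
\re\frac{g}{g+it}=\frac{|g|^2+t\im g}{|g|^2+2t\im g+t^2}
\]
is harmonic there and takes values in $[0,1]$. It is at least $1/2$ where $|g|\ge t$, and at most $|g(i)|/t$ at $z=i$. The Poisson formula gives
\[
|\{\lambda\in I:|g(\lambda)|\ge t\}|\le C/t.
\]
Between the singular points of Step 2, $g$ is real and non-decreasing. So this set consists of at most $C\sum_{j>m}L_j$ intervals.

By polarization, $\|PG_\alpha P\|$ is bounded by a constant times the sum of the moduli of finitely many such functions $g$. It remains to take $t=C/\sigma$ and to use (\ref{fin}). This proves the proposition.

\section{Error estimates for small $\varepsilon$}

We first pass from the junctions to the whole network.

\begin{lemma}\label{l8}
Let $\lambda\in I$ not be an eigenvalue of a spider domain. Let $\Psi$ and $\varsigma$ solve the two scattering problems with the same $f$. Then $|R_e|\le C\|u^\Gamma\|e^{-\kappa_jt}$ for $t\ge0$, where $t$ is measured from the end $e$ of the $j$-th channel. Furthermore,
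\begin{align}
\sup|\Psi-\Phi|&\le C\theta\big(\|u-u^\Gamma\|+\delta\|u^\Gamma\|\big),\label{up}\\
\|u-u^\Gamma\|&\le C\sup|\Psi-\Phi|+C\theta\delta\|u^\Gamma\|.\label{down}
\end{align}
\end{lemma}

\textbf{Proof.} We use the standard local estimate for the Helmholtz equation with the Dirichlet condition: the maximum and the $H^1$ norm of a solution on a smaller region are bounded by its $L^2$ norm on a larger one.

The layer $R_e$ is a solution for $t>-1$. Its $L^2$ norm on the collar is at most $\|u^\Gamma\|$, and $\|R_e(t,\cdot)\|_{L^2}\le C\|u^\Gamma\|e^{-\kappa_jt}$ for $t\ge0$. This gives the first statement. Since $e^{-\kappa_jL_j}\le\theta\delta$, it also follows that
\begin{equation}
|\Phi-U_v|\le C\theta\delta\|u^\Gamma\|\quad\text{for }0<t<2\text{ at each end adjacent to }v. \label{far}
\end{equation}

Let $w_n(t)$ be the Fourier coefficients of $w=\Psi-\Phi$ on a channel. On an infinite channel, $w_n$ is an outgoing or a decaying exponential, so $|w_n(t)|\le|w_n(0)|$.

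For a retained mode, $w_n$ satisfies the same ordinary differential equation on the channel and on the collar. Hence $|w_n(0)|+|w_n'(0)|\le C\|u-u^\Gamma\|$, and
\[
|w_n(t)|\le|w_n(0)|+\min(L_j,k_{j,n}^{-1})|w_n'(0)|\le C\theta\|u-u^\Gamma\|.
\]

For a discarded mode, $|w_n(t)|\le|w_n(0)|+|w_n(L_j)|$ by the maximum principle. The vector of these two boundary values differs from $(u-u^\Gamma)_{j,n}$ by at most $e^{-\kappa_jL_j}|u^\Gamma_{j,n}|$.

Summing over $n$ and using (\ref{tr}), we bound $\|w(t,\cdot)\|_{L^2}$ by the right-hand side of (\ref{up}). We now apply the local estimate to $w$ inside the channels, and to $\Psi-U_v$ on $J_v$ together with the pieces $0<t<2$ of the adjacent channels. In view of (\ref{far}), this gives (\ref{up}). The $H^1$ estimate for $\Psi-U_v$ gives (\ref{down}). This proves the lemma.

\medskip
\textbf{Proof of Theorem \ref{t1}.} Apply Proposition \ref{p7} on each of the finitely many intervals $I$, with $\sigma$ divided by their number. Let $E$ consist of the excluded intervals, the thresholds, the poles of $A$ and the eigenvalues of the spider domains.

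Outside $E$, both problems are uniquely solvable by Lemma \ref{l5}. By (\ref{opt}), $\|u\|+\|u^\Gamma\|\le C\sigma^{-1/2}$. Now (\ref{dif}) and (\ref{opt}) give
\[
\|S-S_\Gamma\|\le2\|G^\Gamma\|^{1/2}\|V\|\,\|G\|^{1/2}\le C\delta\sigma^{-1},\qquad
\|u-u^\Gamma\|\le C\delta\sigma^{-3/2}.
\]
Lemma \ref{l8} completes the proof.

\medskip
\textbf{Proof of Theorem \ref{t2}.} The forms $A(z)$ and $A^\Gamma(z)$ depend on $I$ only through the set of discarded modes. So in this proof we let $I$ be the part of $(\lambda_0,\Lambda)$ on which this set is constant. The number of such intervals depends only on $\Lambda$ and the $\omega_j$, $j>m$. By Proposition \ref{p7}, $G$ and $G^\Gamma$ exist almost everywhere on $I$.

\textit{Step 1. A pointwise bound.} For a discarded mode, define $\tau_{j,n}:\HH\to\mathbb C^2$ by $\tau_{j,n}u=u_{j,n}$, and put
\[
\rho_{j,n}(\lambda)=\operatorname{tr}\,\tau_{j,n}(\im G+\im G^\Gamma)\tau_{j,n}^*.
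\]
By (\ref{opt}), $\rho_{j,n}$ is the sum of the squares of the Hilbert--Schmidt norms of $\tau_{j,n}GB^*$ and $BG^\Gamma\tau_{j,n}^*$. Since $V=\sum\tau_{j,n}^*(N_{j,n}-\kappa_{j,n}\Id)\tau_{j,n}$, formula (\ref{dif}) implies
\begin{equation}
\|S-S_\Gamma\|_1\le\sum v_{j,n}\rho_{j,n}, \label{sum}
\end{equation}
where the sum is over the discarded modes.

\textit{Step 2. The integrals of $\rho_{j,n}$.} We claim that, with an absolute constant $C$,
\begin{equation}
\int_{\{\lambda\in I:\ \kappa_{j,n}\le s\}}\rho_{j,n}\,d\lambda\le Cs,\qquad s\ge1/L_j. \label{mass}
\end{equation}
Let $g(z)$ be a diagonal entry of $\tau_{j,n}G(z)\tau_{j,n}^*$. It corresponds to one end of the channel. Let $u$ be the result of applying $G(z)\tau_{j,n}^*$ to the corresponding basis vector. Then $g=w_{j,n}(0)$, where $t$ is measured from that end, and $A[u,u]=\bar g$.

Take $z=\lambda_{j,n}+is^2$, so that $w_{j,n}''=-is^2w_{j,n}$. By scaling and the equivalence of norms on the two-dimensional space of solutions,
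\[
|w_{j,n}(0)|^2\le Cs\int_0^{1/s}|w_{j,n}|^2dt.
\]
Now (\ref{im}) gives $|g|\ge\im g\ge cs|g|^2$, and so $|g(z)|\le C/s$. The Poisson formula for the non-negative harmonic function $\im g$ yields
\[
\int_{|\lambda-\lambda_{j,n}|<s^2}\im g(\lambda+i0)\,d\lambda\le2\pi s^2\im g(z)\le Cs.
\]
The same argument applies to $G^\Gamma$, and (\ref{mass}) follows.

\textit{Step 3. Summation.} Put $b_{j,n}=\sqrt{\max(\lambda_{j,n}-\Lambda,0)}$, so that $\kappa_{j,n}\ge b_{j,n}$ on $I$. Let $x=(\kappa_{j,n}-\kappa_j)L_j$. Since $\kappa_j\le C$ and $L_j\ge1$, we get from (\ref{v}) that
\[
v_{j,n}/\delta\le2(1+x)e^{-x}\le Ce^{-b_{j,n}/2}.
\]
By (\ref{mass}) with $s=1+\lambda_{j,n}^{1/2}$, the integral of $\rho_{j,n}$ over $I$ is at most $C(1+\lambda_{j,n}^{1/2})$. The series $\sum(1+\lambda_{j,n}^{1/2})e^{-b_{j,n}/2}$ converges by Weyl's law. Together with (\ref{sum}), this proves the first inequality in (\ref{mean}).

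For the second one, split $I$ into the sets where $\nu\le\kappa_{j,n}L_j<\nu+1$, $\nu=0,1,\dots$. On such a set $v_{j,n}\le2(\nu+1)e^{-\nu}/L_j$. Hence, by (\ref{mass}),
\[
\int_Iv_{j,n}\rho_{j,n}\,d\lambda\le\frac{C}{L_j^2}\sum_{\nu>b_{j,n}L_j-1}(\nu+1)^2e^{-\nu}\le\frac{C}{L_j^2}e^{-b_{j,n}/2}.
\]
Summation over the modes completes the proof.

\section{Uniform estimates and narrow resonances}

In this section $l$ is a closed interval without thresholds or eigenvalues of the spider domains. In particular, $\theta\le C$. Unless the arguments of $Q$ are shown, it is evaluated at $\vartheta_{j,n}=k_{j,n}L_j$.

\begin{lemma}\label{l9}
Let $\lambda\in l$ and $\delta\le c|Q|$, where $c$ is small enough. Then both scattering problems are uniquely solvable, and
\[
\|G\|+\|G^\Gamma\|\le C|Q|^{-1},\qquad\|u-u^\Gamma\|\le C\delta|Q|^{-1}\|u^\Gamma\|.
\]
\end{lemma}

\textbf{Proof.} Replace every $N_{j,n}$ in $A$ by $\zeta_{j,n}\Id$. The resulting operator $A^\infty$ corresponds to the outgoing problem in $X$, and it is Fredholm of index zero. Taking imaginary parts, we see that an element of its kernel has no propagating components. So it extends to an $L^2$ eigenfunction in $X$, and must vanish. Thus $(A^\infty)^{-1}$ is bounded on $l$.

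To solve $A^\Gamma w=F$, add to $(A^\infty)^{-1}F$ a combination of the scattering solutions in $X$, with incident amplitudes $\beta$ in the finite channels. The waves issued from the two ends of each finite channel match if
\[
(\Id-W\mathcal T)\beta=W\beta^0,
\]
where $\beta^0$ is the vector of outgoing amplitudes of $(A^\infty)^{-1}F$. Since $|\beta^0|\le C\|F\|$, Cramer's rule gives $\|G^\Gamma\|\le C/|Q|$. Hence $\|G^\Gamma V\|\le1/2$, and the other estimates follow from $G=(\Id+G^\Gamma V)^{-1}G^\Gamma$.

It remains to consider a pole of $A$. The bounds hold in a punctured real neighborhood of this point, so the resolvent truncated to $J$ is bounded there. An eigenfunction cannot vanish on $J$, and therefore the point is not an eigenvalue of (\ref{h}). Thus the solutions are continuous at this point, and all the estimates extend to it by continuity. This proves the lemma.

\medskip
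The same continuity argument allows us to ignore the poles of $A$ below.

\medskip
\textbf{Proof of Theorem \ref{t4}.} If $Z$ is empty, $|Q|$ is bounded below and the result follows from Lemmas \ref{l9} and \ref{l8}. Otherwise we use two facts about compact semianalytic sets \cite{BM}. The first is the \L ojasiewicz inequality
\[
|Q(\lambda,\vartheta)|\ge c\operatorname{dist}((\lambda,\vartheta),Z)^{K_1}.
\]
The second is that $Z$ is the image of a compact analytic manifold of dimension $s+1-r$ under an analytic map. So it can be covered by $C\eta^{r-s-1}$ balls of radius $\eta$.

Let the vector of lengths range over a compact cube in $(0,\infty)^{N-m}$. Let $R$ be a large integer, $\eta=R^{-3}$, and $1/\varepsilon\in[R,R+1]$. We call a pair (lengths, $\varepsilon$) \emph{bad} if, for some $\lambda\in l$, the point $(\lambda,\vartheta)$ with $\vartheta_j=k_{j,0}l_j/\varepsilon$ is within $\eta$ of $Z$.

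For fixed $\lambda$ and $\varepsilon$, the lengths for which $\vartheta$ is within $C\eta$ of a given point of $\mathbb T^s$ form a set of measure at most $C'\eta^s$. Since $|\partial\vartheta/\partial\lambda|\le CR$, it suffices to test $CR$ values of $\lambda$, spaced by $\eta/R$, for each ball of the covering. So, for fixed $\varepsilon$, the bad lengths have measure at most
\[
C\eta^{r-s-1}\cdot R\cdot\eta^s=CR\eta^{r-1}\le CR^{-2}.
\]
We integrate over $1/\varepsilon$ and sum over $R$. By Fubini's theorem, for almost all lengths the bad values of $1/\varepsilon$ form a set of finite measure.

If $r\ge3$, we also test $C/\eta$ values of $1/\varepsilon\in[R,R+1]$, spaced by $\eta$. The lengths which are bad for some $\varepsilon$ in this range then have measure at most $CR\eta^{r-2}\le CR^{-2}$. By the Borel--Cantelli lemma, for almost all lengths the bad values of $1/\varepsilon$ form a bounded set.

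If a pair is not bad, then $|Q|\ge c\varepsilon^{3K_1}$ on the whole of $l$, while $\delta$ is exponentially small. The theorem now follows from Lemma \ref{l9}, (\ref{dif}), (\ref{opt}) and Lemma \ref{l8}.

\medskip
We turn to the example. All its channels are strips of width $\pi$. Thus the thresholds are $1,4,9,\dots$, and $\varphi_n=\sqrt{2/\pi}\sin(n+1)y$. For $1<\lambda<4$ put $k=\sqrt{\lambda-1}$ and $\kappa=\sqrt{4-\lambda}$.

The central spider domain is the T-shaped union of $\mathbb R\times(0,\pi)$ and $(-\pi/2,\pi/2)\times(-\infty,0]$. Its two re-entrant corners are smoothed, symmetrically in $x$, by adding small pieces to the domain. The vertical channel is infinite. The horizontal channels (the \emph{arms}) have lengths $L_2$ and $L_3$, and end in two caps which are mirror images of each other under $x\mapsto-x$. To make a cap, close the strip by a smooth convex end which is symmetric about $y=\pi/2$, and add a small smooth outward bump on the side $y=0$.

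Split the amplitudes in the arms at the central junction into even and odd parts, $\beta_\pm=(\beta_2\pm\beta_3)/\sqrt2$. The odd part does not interact with the propagating mode of the vertical channel. It is reflected with a coefficient $r_-$, $|r_-|=1$. The even part has a reflection coefficient $r_+$ and a transmission coefficient $\tau$, where $|r_+|^2+|\tau|^2=1$. A cap has a reflection coefficient $r_c$, $|r_c|=1$. Let $a$ and $b$ be the coefficients of $e^{-\kappa t}\varphi_1$ in the odd scattering solution of the central spider domain (in the right arm) and in the scattering solution of the cap.

\begin{lemma}\label{l10}
None of the functions $\tau$, $a$, $b$ vanishes identically on $(1,4)$.
\end{lemma}

\textbf{Proof.} For $z\notin[0,\infty)$, consider the solutions with the incident wave $e^{t\sqrt{1-z}}\varphi_0$ and a remainder in $H^1$. They are analytic in $z$, and continue meromorphically to the scattering solutions on $(1,4)$. So it is enough to show that the three coefficients are not zero at $z=-1$, where the maximum principle applies. The solution with the incident wave in the vertical channel is positive. Its coefficient of $\varphi_0$ in an arm is therefore positive, and $\tau\neq0$.

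For $a$ and $b$ we use the reflection argument of Alexandrov. Let $Y$ be either the half $x>0$ of the central spider domain or the spider domain of the cap. Let $U$ be the solution in $Y$, with the Dirichlet condition on all of $\partial Y$ and the incident wave in the arm. Then $U>0$ in $Y$.

The reflection $y\mapsto\pi-y$ maps $Y\cap\{y>\pi/2\}$ onto a connected domain $Y'\subset Y$. A part of $\partial Y'$, on the line $y=0$, lies inside $Y$. The function $U(x,y)-U(x,\pi-y)$ solves the equation in $Y'$. It belongs to $H^1(Y')$, because the incident wave cancels. It is non-negative on $\partial Y'$ and positive on a part of $\partial Y'$. Hence it is positive in $Y'$. Therefore, in the arm,
\[
\int_0^\pi U\varphi_1\,dy=\int_0^{\pi/2}\big[U(x,y)-U(x,\pi-y)\big]\varphi_1(y)\,dy>0.
\]
This proves the lemma.

\medskip
We fix a closed interval $l\subset(1,4)$ which contains no zeros of $\tau ab$ and no eigenvalues of the spider domains. Write $r_-r_c=e^{i\psi(\lambda)}$, with $\psi$ real and analytic on $l$. If a piece of the strip of length $t_0$ is counted as a part of each cap, then $2kt_0$ is added to $\psi$. So we may assume that $\psi'>0$ on $l$. Put
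\[
p_j=\psi+2kL_j,\qquad p_2\equiv p+h,\qquad p_3\equiv p-h\pmod{2\pi}.
\]

Take an incident wave of amplitude one in the vertical channel. Let $\beta_j$ and $\alpha_j$ be the amplitudes of the waves in the arms which enter and leave the central junction. The problem on $\Gamma$ becomes
\[
\alpha_+=\tau+r_+\beta_+,\qquad\alpha_-=r_-\beta_-,\qquad\beta_j=r_-^{-1}e^{ip_j}\alpha_j.
\]
Put $\nu=r_+/r_-$, so that $|\nu|<1$ on $l$. Solving this system, we find
\begin{gather}
Q=1-(1+\nu)e^{ip}\cos h+\nu e^{2ip},\notag\\
\beta_+=\frac{\tau e^{ip}(\cos h-e^{ip})}{r_-Q},\qquad\beta_-=\frac{i\tau e^{ip}\sin h}{r_-Q}. \label{be}
\end{gather}
The equation $Q=0$ can be written as $e^{-ip}-\cos h=\nu(\cos h-e^{ip})$. Since $|\nu|<1$, it holds only if $e^{ip}=\cos h$, that is, if $p_2\equiv p_3\equiv0$. This shows that $Z$ has codimension two.

\begin{lemma}\label{l11}
There is $c_0>0$ with the following property. Let $\lambda\in l$ and
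\[
0<|h|\le c_0,\qquad|p|\le h^2,\qquad\delta\le c_0h^2.
\]
Suppose that either $L_3\ge L_2+1/c_0$ or $L_3=L_2+|h|/k$. Then
\[
|S-S_\Gamma|\ge c\delta h^{-2},\qquad\sup|\Psi-\Phi|\ge c\delta|h|^{-3}.
\]
Moreover, the coefficient of $\varphi_1$ in $\Psi$ at the central end of channel $2$ has modulus at least $c/|h|$.
\end{lemma}

\textbf{Proof.} \textit{Step 1. The size of the solutions.} We have
\[
Q=(1-\nu)\Big(-ip+\frac{h^2}2\,\frac{1+\nu}{1-\nu}\Big)+O(h^4),\qquad\re\frac{1+\nu}{1-\nu}\ge c>0.
\]
So $|Q|$ is comparable to $h^2$. By (\ref{be}), $\beta_+=O(1)$ and $|\beta_-|$ is comparable to $1/|h|$. Hence $\|u^\Gamma\|\le C/|h|$. By Lemma \ref{l9}, the difference $w=u-u^\Gamma$ satisfies
\begin{equation}
\|w\|\le C\delta|h|^{-3}\le Cc_0/|h|. \label{w}
\end{equation}

Let $a_j$ and $b_j$ be the coefficients of $\varphi_1$ in $u^\Gamma$ at the central end and at the cap end of channel $j$. Up to the common factor $k^{-1/2}$,
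\begin{gather*}
a_2=a\beta_-/\sqrt2+O(1),\qquad a_3=-a_2+O(1),\qquad b_j=b\,e^{ikL_j}\alpha_j,\\
\alpha_2=r_-\beta_-/\sqrt2+O(1),\qquad\alpha_3=-\alpha_2+O(1).
\end{gather*}
So all the $|a_j|$ and $|b_j|$ are comparable to $1/|h|$. Together with (\ref{w}), this proves the last statement of the lemma.

\textit{Step 2. The scattering matrices.} The form $A^\Gamma$ is symmetric: $A^\Gamma[v_1,v_2]=A^\Gamma[\bar v_2,\bar v_1]$. Test the equation $A^\Gamma w=-Vu$ with $\overline{u^\Gamma}$, and use the equation for $u^\Gamma$. This gives $2iBw=V[u,\overline{u^\Gamma}]$. Since $Bw=S-S_\Gamma$, it follows from (\ref{w}) that
\begin{equation}
2|S-S_\Gamma|\ge\big|V[u^\Gamma,\overline{u^\Gamma}]\big|-C\delta^2h^{-4}. \label{low}
\end{equation}

Here $\delta$ is comparable to $e^{-\kappa L_2}$, and $L_2$ is large when $c_0$ is small. The contribution to $V$ of the modes with $n\ge2$ is $o(\delta)$ as $L_2\to\infty$. The same is true of the diagonal entries of $N_{j,1}-\kappa\Id$. The off-diagonal entries are $-\kappa/\sinh\kappa L_j$. Therefore
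\[
V[u^\Gamma,\overline{u^\Gamma}]=-4\kappa\big(e^{-\kappa L_2}a_2b_2+e^{-\kappa L_3}a_3b_3\big)+o(\delta)h^{-2}.
\]
If $L_3\ge L_2+1/c_0$, the first term in the parentheses dominates. If $L_3=L_2+|h|/k$, the formulas of Step 1 show that the ratio of the two terms is $1+O(h)$. In both cases the modulus of the whole expression is at least $c\delta h^{-2}$. Since $\delta h^{-2}\le c_0$, (\ref{low}) gives $|S-S_\Gamma|\ge c\delta h^{-2}$.

\textit{Step 3. The solutions.} Test $A^\Gamma w=-Vu$ with $w$ and take imaginary parts. This gives
\[
|S-S_\Gamma|^2=|Bw|^2\le\|V\|\,\|u\|\,\|w\|\le C\delta|h|^{-1}\|w\|.
\]
By Step 2, $\|w\|\ge c\delta|h|^{-3}$. The last term in (\ref{down}) is $O(\delta/|h|)$, so (\ref{down}) gives the required bound for $\sup|\Psi-\Phi|$. This proves the lemma.

\medskip
\textbf{Proof of Theorem \ref{t3}.} Put $\xi=k/\varepsilon$, so that $p_j=\psi(\lambda)+2\xi l_j$. Note that $\partial p_j/\partial\lambda$ is comparable to $1/\varepsilon$.

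(1) Let $\xi_n=\pi n/(l_3-l_2)$. The numbers $2\xi_nl_2$ are dense modulo $2\pi$, and $\psi'>0$. So, for infinitely many $n$, there is a point $\mu_n$ in the middle third of $l$ with $\psi(\mu_n)+2\xi_nl_2\equiv0$. Put
\[
\delta_n=\exp\big(-l_2\xi_n\kappa(\mu_n)/k(\mu_n)\big),\qquad h_n=(K\delta_n^{\,q})^{1/2},\qquad\xi_n'=\xi_n-\frac{h_n}{l_3-l_2},
\]
where $K$ is a large constant. For large $n$ there is $\mu_n'=\mu_n+O(h_n)$ such that $\psi(\mu_n')+2\xi_n'l_2\equiv h_n$. Define $\varepsilon_n=k(\mu_n')/\xi_n'$.

At $\varepsilon=\varepsilon_n$, $\lambda=\mu_n'$ we have $p=0$ and $h=h_n$. On the interval $I_n=\{|\lambda-\mu_n'|\le c\varepsilon_nh_n^2\}$, both $p$ and $h$ change by at most $h_n^2/4$. Since $nh_n\to0$, the quantity $\delta$ is comparable to $\delta_n$ on $I_n$ for large $n$, with constants independent of $K$. So Lemma \ref{l11} applies on $I_n$ if $K$ is large, and $h^2$ is comparable to $\delta^q$ there. This proves (1).

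(2) Here we can take $h=-k\eta$ and $p\equiv\psi+2k/\varepsilon+k\eta$. The last function increases on $l$ at a rate comparable to $1/\varepsilon$. Hence the set where its distance from $2\pi\mathbb Z$ is at most $h^2$ contains the required intervals. Lemma \ref{l11} applies on them, and (2) follows.

(3) Fix a small $h_0>0$. By Kronecker's theorem and compactness, there is $\Xi$ with the following property: for any $\psi_0$, every piece of length $\Xi$ in the parameter $\xi$ of the line $(\psi_0+2\xi l_2,\psi_0+2\xi l_3)$ passes within $h_0^2/8$ of the point $(h_0,-h_0)$ of the torus. When $\xi$ changes by $\Xi$, both $\lambda$ and $\psi(\lambda)$ change by $O(\varepsilon)$.

Hence, for small $\varepsilon$, every subinterval of $l$ of length $C(h_0)\varepsilon$ contains an interval of length $c(h_0)\varepsilon$ on which $|p|\le h_0^2/4$ and $|h-h_0|\le h_0^2/4$. Lemma \ref{l11} applies on these intervals. The function $\varsigma\cdot\varphi$ has no $\varphi_1$ component, so $\sup|\Psi-\varsigma\cdot\varphi|\ge c/h_0$ there, with $c$ independent of $h_0$. It remains to choose $h_0<c/K$. The proof of Theorem \ref{t3} is complete.

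\end{document}
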